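# Gelfand W-graphs for all classical Weyl groups, and their cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and Zhang constructed Gelfand $W$-graphs for the classical Weyl groups other than $D_n$ with $n$ even, and asked for their cells. We extend the construction to every $D_n$ and to unequal parameters in type $B$. We then determine the cells and cell representations in types $B$ and $D$. They are indexed by Lusztig symbols whose entries are marked with a parity.

## 1. Introduction

### 1.1. Previous results

A *Gelfand model* is a module containing each irreducible module exactly once. For each classical Weyl group, Marberg and Zhang [MZ1] define explicit modules $\mathcal M,\mathcal N$ for the equal-parameter Hecke algebra. These have canonical bases, which give $W$-graphs $\Gamma^{\mathbf m},\Gamma^{\mathbf n}$. Their main result is that the modules are Gelfand models, except in type $D_n$ with $n$ even. They pose the problem of classifying the cells. The best subsequent results that I know are the following.

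* Type $D_n$ with $n$ even has no perfect model [MZ2]. Zhang [Z1] classified the larger class of quasiparabolic models. This gives Gelfand models with canonical bases for $n\equiv2\pmod 4$, but the class contains no model when $4\mid n$.
* Zhang [Z2] classified the cells in type $A$, where the cell representations are irreducible.
* Zhang [Z3] treats the molecules in type $B$ and odd type $D$. In these types molecules need not be cells. For the cells I know only the computer counts in [MZ1].

### 1.2. New results

Put $A=\mathbb Z[x^{\pm1}]$ and $K=\mathbb Q(x)$. Fix integers $a>0$ and $b\ge0$, and set $q=x^a$ and $r=b/a$. Let $W_n=\langle s_0,\dots,s_{n-1}\rangle$ be the group of signed permutations. Its Hecke algebra $\mathcal H_n$ has generators $H_i=H_{s_i}$ with
$$(H_s-x_s)(H_s+x_s^{-1})=0,\qquad x_{s_0}=x^b,\quad x_{s_i}=q\ \ (i>0).$$
When $b=0$, the elements $H_0H_1H_0,H_1,\dots,H_{n-1}$ generate $\mathcal H(D_n)$. Irreducible constituents are always taken over $K$. The irreducible $\mathcal H_n$-modules $V^\Lambda$ are indexed by bipartitions $\Lambda=(\lambda,\mu)$ of $n$.

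The *symbol* of $\Lambda$ has upper row $\{\lambda_i-i+r\}_{i\ge1}$ and lower row $\{\mu_i-i\}_{i\ge 1}$. An entry lying in only one row is a *single*. Two bipartitions are in the same *family* if their symbols have the same multiset of entries. They are in the same **class** if they have the same multiset of marked entries
$$\{(\lambda_i-i+r,\ \lambda_i\bmod 2)\}_{i\ge1}\ \sqcup\ \{(\mu_i-i,\ \mu_i\bmod 2)\}_{i\ge1}.$$

In §3 we define $\mathcal H_n$-modules $G_n$ and $G_n'$, and also $Q_n$ when $b=0$ and $n$ is even. Each has an explicit standard basis $\{m_y\}$, a bar operator and a canonical basis. When $b=0$, each splits into two $\mathcal H(D_n)$-modules, marked $+$ and $-$. The modules $\mathcal M,\mathcal N$ of [MZ1] are $G_n,G_n'$ with $(a,b)=(1,1)$ in type $B$, and $G_n^+,G_n'^+$ with $(a,b)=(1,0)$ in type $D$.

**Theorem 1.**

(a) For all $a,b$, the module $G_n$ is a Gelfand model. If $b>0$, its canonical basis gives a $W$-graph.

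(b) Let $(a,b)=(1,0)$ and let $n$ be even. Put $\epsilon=-$ if $4\mid n$, and $\epsilon=+$ otherwise. Then $G_n^+\oplus Q_n^\epsilon$ is a Gelfand model for $\mathcal H(D_n)$. Its canonical basis gives a $W$-graph with integer weights.

The case $4\mid n$ of (b) is the last missing classical case. It is consistent with [Z1], which requires the inducing characters to extend to a parabolic subgroup. Our main result is the following.

**Theorem 2.** For all $a,b$, the cells of $G_n$ are in bijection with the classes $X$ of bipartitions of $n$. The cell indexed by $X$ affords $\bigoplus_{\Lambda\in X}V^\Lambda$.

Let $\pi_X$ be the corresponding central idempotent. A vertex $y$ lies in this cell if and only if the coefficient of $m_y$ in $\pi_Xm_y$ tends to $1$ as $x\to\infty$.

The same holds for $G_n'$, with each $(\lambda,\mu)$ replaced by $(\mu^t,\lambda^t)$.

**Corollary 3.**

(a) If $r\notin\mathbb Z$, every cell of $G_n$ is irreducible.

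(b) In $\Gamma^{\mathbf m}(B_n)$, a family with $2d+1$ singles contributes exactly $2^d$ cells.

(c) The cells of $\Gamma^{\mathbf m}(D_n)$ are indexed by the classes $X$ for $r=0$. The cell indexed by $X$ induces to $\bigoplus_{\Lambda\in X}V^\Lambda$. A family with $2d>0$ singles contributes $2^{d-1}$ cells, and a family $\{(\nu,\nu)\}$ contributes one. The cells of $Q_n^\pm$ are irreducible.

This gives $4,8,15,26,44,72$ cells for $B_2,\dots,B_7$ and $3,5,10,16,29,45,75$ cells for $D_2,\dots,D_8$. These agree with the table in [MZ1].

The proof uses a general theorem on *based modules*, defined in §2.2. No positivity is assumed.

**Theorem 4.** In any based $\mathcal H_n$-module, the constituents of each cell lie in a single family.

## 2. Preliminaries

### 2.1. Seminormal form

Let $L_1=H_0$ and $L_{i+1}=H_iL_iH_i$. These elements commute. We use Hoefsmit's seminormal form [GP, §10.1].

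* The module $V^\Lambda$ has a basis $v_t$ indexed by the standard bitableaux of shape $\Lambda$. If the box containing $i$ has content $p$, then $L_i$ acts on $v_t$ by $x^{b+2ap}$ for a box of $\lambda$, and by $-x^{-b+2ap}$ for a box of $\mu$. These eigenvalues determine $t$.
* If $s_jt$ is not standard, then $v_t$ is an eigenvector of $H_j$.
* Otherwise $H_j$ preserves $\langle v_t,v_{s_jt}\rangle$, and the product of its off-diagonal entries is
$$\gamma=\frac{(1-q^2\rho)(1-q^{-2}\rho)}{(1-\rho)^2}\neq0. \tag{1}$$
Here $\rho\ne1$ is the ratio of the eigenvalues of $L_j$ and $L_{j+1}$ on $v_t$.

Write $L_iv_t=\pm x^{c_i}v_t$, and call $c=(c_1,\dots,c_n)$ the *exponent sequence* of $t$. All $c_i$ are congruent to $b$ modulo $2$.

Adding a box changes one entry $z$ of the symbol to $z+1$. We call $z$ the *residue* of the box. Its exponent is $a(2z+2-r)$. Hence two bipartitions lie in the same family exactly when their boxes have the same multiset of exponents. We write $F(z)\in\{0,1,2\}$ for the multiplicity of the entry $z$ in a family $F$.

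Let $\pi_t$, $\pi(c)$ and $\pi_F$ be the projectors belonging to a tableau, an exponent sequence and a family. They are polynomials in the $L_i$. Lagrange interpolation in the $L_i^2$ shows that
$$\pi(c),\ \pi_F\in \mathcal H_n\otimes_A A[(1-x^j)^{-1}:j\ge1]. \tag{2}$$

Let $\Lambda^\circ$ be obtained from $\Lambda$ by subtracting $1$ from every odd part.

**Lemma 5.** The class of $\Lambda$ determines, and is determined by, the pair $(F,F^\circ)$ of families of $\Lambda$ and $\Lambda^\circ$.

*Proof.* Let $o(z)$ count the entries equal to $z$ that come from odd parts. The class is the pair $(F,o)$. We have $F^\circ(z)=F(z)-o(z)+o(z+1)$, and $o$ has finite support. ∎

### 2.2. Based modules

A *based module* is an $\mathcal H_n$-module $M$ with a finite $A$-basis $\{C_y\}$ satisfying three conditions.

* **(B1)** The antilinear map $\psi$ (with $x\mapsto x^{-1}$) that fixes every $C_y$ satisfies $\psi H_s=H_s^{-1}\psi$.
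* **(B2)** Every $H_s$ is self-adjoint for a symmetric bilinear form with $(C_y,C_{y'})\in\delta_{yy'}+x^{-1}\mathbb Z[x^{-1}]$.
* **(B3)** If $x_s\ne1$, the $x_s$-eigenspace of $H_s$ is spanned by a subset of the basis.

Draw an arrow $y\to y'$ if $C_{y'}$ occurs in some $H_sC_y$. The *cells* are the strongly connected components. A *based submodule* is a submodule spanned by basis elements. The cell modules are the subquotients of a maximal chain of based submodules.

Matrices are taken in the basis $\{C_y\}$. A subspace of $M_K$ is *constant* if it is spanned by vectors with coordinates in $\mathbb Q$. The degree of a rational function is its pole order at $\infty$.

**Lemma 6.**

(a) For $0\neq Z\in\operatorname{End}_K M_K$, the largest degree of an entry of $Z$ is $\frac12\deg\operatorname{tr}(Z^*Z)$.

(b) A self-adjoint idempotent $\pi$ is regular at $\infty$, and $\pi(\infty)$ is a symmetric idempotent. If $\operatorname{im}\pi$ is constant, it is spanned by $\operatorname{im}\pi(\infty)$.

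(c) If $\operatorname{im}\pi$ is constant and $\pi$ has entries in $\mathbb Z((x^{-1}))$, then $\operatorname{im}\pi$ is spanned by basis elements.

*Proof.* The Gram matrix is $I+O(x^{-1})$. So the leading coefficient of $\operatorname{tr}(Z^*Z)$ is the sum of the squared leading coefficients of the entries of top degree. This gives (a).

For (b), apply (a) with $\operatorname{tr}(\pi^*\pi)=\operatorname{rank}\pi$. The matrix $\pi(\infty)$ has the same rank as $\pi$, and it fixes every constant vector that $\pi$ fixes.

For (c), a symmetric idempotent integer matrix is diagonal, because $p_{ii}=\sum_jp_{ij}^2$. ∎

Suppose $x_s\ne1$ and $H_sC_y\ne x_sC_y$. Then $(H_s+x_s^{-1})C_y$ is a combination of the $C_{y'}$ in the $x_s$-eigenspace. Its coefficients are bar-invariant by (B1). They have degree less than $\deg x_s$, by Lemma 6(b) applied to $(H_s+x_s^{-1})/(x_s+x_s^{-1})$. So for $b>0$ a based module is a $W$-graph in the sense of [GP, §11.1].

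If $x_s=x$, these coefficients are integers. Take constant terms in
$$((H_s+x^{-1})C_y,C_{y'})=(x+x^{-1})(C_y,C_{y'}).$$
This shows that the coefficient of $C_{y'}$ is the coefficient of $x^{-1}$ in $(C_y,C_{y'})$, independently of $s$. Thus with equal parameters we get an integral $W$-graph in the sense of [MZ1]. The same argument applies to $\mathcal H(D_n)$.

### 2.3. Monomial modules

A *monomial module* has a finite basis $\{m_y\}$, a height function and involutions $y\mapsto s\cdot y$ such that
$$H_sm_y=\begin{cases}m_{s\cdot y}&\text{if }\operatorname{ht}(s\cdot y)=\operatorname{ht}(y)+1,\\ m_{s\cdot y}+(x_s-x_s^{-1})m_y&\text{if }\operatorname{ht}(s\cdot y)=\operatorname{ht}(y)-1,\\ x_sm_y\ \text{ or }\ -x_s^{-1}m_y&\text{if }s\cdot y=y.\end{cases}\tag{3}$$
A *bar operator* is an antilinear involution $\psi$ that is unitriangular with respect to height and satisfies $\psi H_s=H_s^{-1}\psi$.

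Given a bar operator, put $\mathcal L=\sum_yx^{-1}\mathbb Z[x^{-1}]m_y$. The standard Kazhdan–Lusztig lemma (see [MZ1, §2.4]) gives a unique $\psi$-fixed element $C_y\in m_y+\mathcal L$. These elements form the *canonical basis*. Applying the same lemma to a submodule, and using uniqueness, gives:

**(∗)** Suppose a $\psi$-stable $A$-submodule has a basis $u_y\in m_y+\mathcal L$ ($y\in Y'$) on which $\psi$ is unitriangular for some order. Then it is spanned by $\{C_y:y\in Y'\}$.

The canonical basis makes the module based. For (B2), declare the $m_y$ orthonormal. For (B3), apply (∗) to the $x_s$-eigenspace. It has a basis consisting of the vectors $m_y+x_s^{-1}m_{s\cdot y}$ with $\operatorname{ht}(s\cdot y)<\operatorname{ht}(y)$, together with the $m_y$ satisfying $H_sm_y=x_sm_y$.

## 3. The models

### 3.1. Signed matchings

Let $Y_{2k}$ be the set of involutions $y\in W_{2k}$ with $|y(i)|\ne i$ for all $i$. We view $y$ as a perfect matching in which the arc $\{i,|y(i)|\}$ carries the sign of $y(i)$. Put $s\cdot y=sys$ and $\operatorname{ht}(y)=(\ell(y)-k)/2$. Then $s\cdot y=y$ exactly when $s=s_i$ with $i>0$ and $\{i,i+1\}$ is an arc.

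This transitive $W_{2k}$-set is quasiparabolic [RV, Thm. 4.6]. Consequently each orbit of a standard parabolic subgroup has a unique local minimum and a unique local maximum of height [RV, Cor. 2.10]. The minimum of $Y_{2k}$ is $y_0=s_1s_3\cdots s_{2k-1}$.

Define $P_{2k}$ by (3), with scalar $q$ in the third case. For $b=0$, define $Q_{2k}$ by (3), with scalar **$q$ for a positive arc and $-q^{-1}$ for a negative arc**.

**Lemma 7.** Both $P_{2k}$ and $Q_{2k}$ are $\mathcal H_{2k}$-modules with a bar operator fixing $m_{y_0}$.

*Proof.* The quadratic relations are clear. We check the braid relation for $s,t$ on each $\langle s,t\rangle$-orbit. A free orbit spans the regular module of the rank-two algebra. The other orbits are of three kinds.

* The generators commute. Then either one of $H_s,H_t$ is scalar on the orbit, or $s,t\neq s_0$ and the two operators coincide.
* The generators are $s_i,s_{i+1}$ with $i>0$, and an arc lies in $\{i,i+1,i+2\}$. The orbit is a three-point path with monotone height and the same scalar at both ends. It spans a module induced from a character of a rank-one subalgebra.
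* The generators are $s_0,s_1$, and $\{1,2\}$ is an arc. The orbit has two points. In $P_{2k}$, the operator $H_1$ is scalar on it. In $Q_{2k}$, both $H_1$ and $H_0H_1H_0$ are diagonal, so they commute.

Following [M], define an antilinear map by $\psi(m_y)=q^kH_y^{-1}m_y$. It fixes $m_{y_0}$. The identity $\psi(H_sm_y)=H_s^{-1}\psi(m_y)$ holds when $s$ raises $y$, because $H_{sys}=H_sH_yH_s$. It holds when $s$ fixes $y$, because $H_s$ then commutes with $H_y$. The remaining case follows from the quadratic relation.

Each $m_y$ equals $H_wm_{y_0}$ for some $w$ with $\ell(w)=\operatorname{ht}(y)$. Hence $\psi$ is a unitriangular involution. ∎

### 3.2. Proof of Theorem 1(a)

Let $\operatorname{sgn}$ be the character $H_i\mapsto-q^{-1}$, and put
$$G_{n,k}=\operatorname{Ind}_{\mathcal H_{2k}\otimes\mathcal H(S_{n-2k})}^{\mathcal H_n}(P_{2k}\boxtimes\operatorname{sgn}),\qquad G_n=\bigoplus_{0\le 2k\le n}G_{n,k}.$$
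By Deodhar's lemma, $G_{n,k}$ is monomial. Its basis consists of the $H_w\otimes m_y$ with $w$ a minimal coset representative, and the height is $\ell(w)+\operatorname{ht}(y)$. It has the bar operator $h\otimes m\mapsto\bar h\otimes\psi(m)$.

The specialization at $x=1$ does not depend on $a,b$, so the character computation of [MZ1, §3.1] applies. The module $P_{2k}$ is the multiplicity-free sum of the $V^{\Lambda_0}$ for which all parts of $\Lambda_0$ are even. For such $\Lambda_0$, Pieri's rule gives
$$\operatorname{Ind}(V^{\Lambda_0}\boxtimes\operatorname{sgn})=\bigoplus_{\Lambda^\circ=\Lambda_0}V^\Lambda. \tag{4}$$
Together with §2, this proves Theorem 1(a). ∎

Define $G_n'$ by interchanging the two scalars in the last line of (3). The antilinear bijection $\iota:m_y\mapsto(-1)^{\operatorname{ht}y}m_y'$ satisfies $\iota H_s=-H_s\iota$. So $G_n'$ is a module with bar operator $\iota\psi\iota^{-1}$.

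The linear map $\iota\psi$ identifies $G_n'$ with the twist of $G_n$ by $H_s\mapsto-H_s^{-1}$. This twist sends $(\lambda,\mu)$ to $(\mu^t,\lambda^t)$. It negates exponents, so it permutes the families.

### 3.3. Type D

Let $b=0$, and let $M$ be $G_{n,k}$, $G'_{n,k}$ or $Q_n$. The stabilizer of the minimal label lies in $D_n$, so the labels form two $D_n$-orbits. Write $M=M^+\oplus M^-$ accordingly, with the minimal label in $M^+$. Both summands are monomial $\mathcal H(D_n)$-modules, once lengths are counted without the letter $s_0$.

To identify $G_n^+$ with the module in [MZ1], send the label $(w,y)$ to itself if $w\in D_n$, and to $(ws_0,s_0ys_0)$ otherwise.

The map $\psi$ preserves $M^\pm$. The operator $H_0$ interchanges them, permutes the standard basis and commutes with $\psi$. By uniqueness, every $C_y$ lies in $M^+$ or $M^-$, and $H_0C_y=C_{s_0\cdot y}$. So $M^\pm$ satisfies (B1)–(B3) for $\mathcal H(D_n)$.

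The map $U\mapsto U\oplus H_0U$ is a bijection from the based submodules of $M^\pm$ to those of $M$. Hence:

**(∗∗)** The cells of $M^\pm$ correspond bijectively to those of $M$, and the cell modules correspond by induction.

### 3.4. Proof of Theorem 1(b)

It remains to compute characters at $x=1$. Write $n=2k$.

The module $Q_n$ is induced from a linear character of the centralizer $(C_2\times C_2)\wr S_k$ of $y_0$. This character is $1$ on unsigned permutations and $-1$ on the double sign change of each arc. (Its kernel is the even-special subgroup considered in [Z1].)

On one arc, this character induces to the two-dimensional irreducible of $W_2$, which is $\operatorname{Ind}_{W_1\times W_1}^{W_2}(1\boxtimes\operatorname{sgn})$. So $Q_n$ is also induced from the character $(1\boxtimes\operatorname{sgn})^{\otimes k}$ of $(W_1\times W_1)\wr S_k$. Inducing first to $W_k\times W_k$ gives $\bigoplus_\nu V^{(\nu,\emptyset)}\boxtimes V^{(\emptyset,\nu)}$. Therefore
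$$Q_n\cong\bigoplus_{\nu\vdash k}V^{(\nu,\nu)}. \tag{5}$$

Let $\chi^\nu_\pm$ be the two constituents of $V^{(\nu,\nu)}$ restricted to $D_n$. Since $G_n^\pm$ induces to $G_n$, it contains exactly one of $\chi^\nu_\pm$ for each $\nu$, and every other irreducible once. By (5), $Q_n^\pm$ consists of one of $\chi_\pm^\nu$ for each $\nu$. We must compare the signs.

With a suitable labelling, $\chi^\nu_+-\chi^\nu_-$ takes the value $2^{\ell(\rho)}\chi^\nu(\rho)$ on permutations of cycle type $2\rho$, and vanishes on the rest of $S_n$ [GP, §10.4]. So its restriction to $S_n$ has Frobenius characteristic $s_\nu(\beta)$. Here the variables are $\alpha_i$, and $\beta_i=\alpha_i^2$.

The labels of $G_n$ are partial matchings with signs on the arcs and on the unmatched points. The summands $G_n^\pm$ are distinguished by the parity of the number of negative signs. An $S_n$-orbit with $i$ positive arcs, $j$ negative arcs, $u$ positive points and $v$ negative points has characteristic $h_i[h_2]\,h_j[h_2]\,e_ue_v$. In $Q_n$ the corresponding expression is $h_i[h_2]\,h_j[e_2]$.

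By the Schur–Littlewood identity, the characteristics of $G_n^+-G_n^-$ and $Q_n^+-Q_n^-$ are therefore the degree-$n$ parts in $\alpha$ of
$$\frac{\prod_i(1+\alpha_i)(1-\alpha_i)}{\prod_{i\le j}(1-\alpha_i\alpha_j)(1+\alpha_i\alpha_j)}=\frac1{\prod_i(1+\beta_i)\prod_{i<j}(1-\beta_i\beta_j)}=\sum_\nu(-1)^{|\nu|}s_\nu(\beta),$$
$$\frac1{\prod_{i\le j}(1-\alpha_i\alpha_j)\prod_{i<j}(1+\alpha_i\alpha_j)}=\frac1{\prod_i(1-\beta_i)\prod_{i<j}(1-\beta_i\beta_j)}=\sum_\nu s_\nu(\beta).$$
Thus $G_n^+$ contains $\chi^\nu_{(-1)^k}$ for every $\nu$, while $Q_n^\epsilon=\sum_\nu\chi^\nu_\epsilon$. The choice $\epsilon=-(-1)^k$ supplies exactly the missing characters. ∎

## 4. Proof of Theorem 4

### 4.1. Degrees of filtrations

We use the degree of a filtration, as in Harder–Narasimhan theory. Let $M$ be based. Its basis identifies $M_K$ with the generic fibre of a trivial vector bundle on $\mathbb P^1$, with coordinate $x$.

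Each subspace of $M_K$ determines a subbundle, so each subquotient determines a vector bundle. Degrees of these bundles are additive. A subspace $U$ has $\deg U\le0$, with equality exactly when $U$ is constant.

For a subquotient $V$ with a finite decreasing real filtration $\mathcal F=(V_{\ge \tau})$, put
$$D_V(\mathcal F)=\sum_\tau \tau\deg(V_{\ge \tau}/V_{>\tau})=\tau_0\deg V+\int_{\tau_0}^\infty\deg V_{\ge \tau}\,d\tau\qquad(\tau_0\ll0).$$
Write $D=D_{M_K}$. We need two facts.

* **(D1)** $D(\mathcal F)\le0$, with equality exactly when every step of $\mathcal F$ is constant.
* **(D2)** Let $(M_i)$ be a flag in $M_K$, and give each $V_i=M_i/M_{i-1}$ the induced filtration. Then $D(\mathcal F)\le\sum_iD_{V_i}(\mathcal F)$.

For (D2), let $U$ be a step of $\mathcal F$. The bundle $(U\cap M_i)/(U\cap M_{i-1})$ maps to the subbundle of $V_i$ with the same generic fibre. So its degree is at most the degree of that subbundle. Now sum over $i$ and integrate.

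A real function $\varphi$ on the finite set of exponent sequences defines the filtration with steps $\bigoplus_{\varphi(c)\ge \tau}\pi(c)M_K$. Its degree $D(\varphi)$ is continuous in $\varphi$, by the integral formula.

**Lemma 8.** Let $\varphi(c)=\sum_i\xi_ic_i+\eta(c)$, where $\eta$ depends only on the family. Suppose $\xi_j\ge\xi_{j+1}$. Form $\varphi'$ by replacing both $\xi_j$ and $\xi_{j+1}$ by their mean. Then $D(\varphi)\le D(\varphi')$.

*Proof.* Let $\mathcal E$ be the filtration with the $q$-eigenspace of $H_j$ in weight $a$ and the quotient in weight $-a$. By (B3), $D(\mathcal E)=0$.

By §2.1, $M_K$ is a direct sum of seminormal lines and planes that are stable under $H_j$ and all the $L_i$. The function $\varphi'$ is constant on each. Order them by decreasing $\varphi'$. Their partial sums form a flag whose subquotients $V$ satisfy $D(\varphi')=\sum_V\varphi'(V)\deg V$.

We have $\varphi=\varphi'+\theta\,(c_j-c_{j+1})$, where $\theta=(\xi_j-\xi_{j+1})/2\ge0$. So (D2) gives
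$$D(\varphi)=D(\varphi)+2\theta D(\mathcal E)\le D(\varphi')+\theta\sum_V\Delta_V,\qquad \Delta_V:=D_V(c_j-c_{j+1})+2D_V(\mathcal E).$$
It suffices to show that $\Delta_V\le0$.

If $V$ is a line, then $c_{j+1}-c_j$ is $2a$ or $-2a$ according as $H_j$ acts by $q$ or $-q^{-1}$. So $\Delta_V=0$.

Now let $V=\langle v_t,v_{s_jt}\rangle$, with $t$ chosen so that $d=c_j-c_{j+1}\ge0$. Let $U_1=Kv_t$, and let $U_2$ be the $q$-eigenline of $H_j$. Put $\delta_i=\deg U_i-\deg V/U_i$. Then
$$\Delta_V=d\,\delta_1+2a\,\delta_2.$$
Since $\gamma\ne0$, the lines $U_1,U_2$ are distinct. The nonzero bundle map $U_1\to V/U_2$ gives $\delta_1+\delta_2\le0$. So it is enough to prove that $\delta_1\le0$ when $d\ge2a$, and that $\delta_2\le0$ when $d<2a$.

Consider the operator $Z=H_j\pi_t-\pi_tH_j$ on $M_K$, which preserves the flag. The $L_i$ are self-adjoint, so $Z^*=-Z$ and $Z^*Z=\gamma(\pi_t+\pi_{s_jt})$. By (1) with $\rho=\pm x^d$, we have $\deg\gamma\le\max(0,2a-d)$. By Lemma 6(a), the pole of $Z$ at $\infty$ has order at most $\max(0,a-d/2)$.

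Since $\psi L_i=L_i^{-1}\psi$, the map $\psi$ commutes with $\pi_t$. Since $H_j-H_j^{-1}$ is scalar, $\psi$ also commutes with $Z$. So the matrix of $Z$ is bar-invariant, and the same bound holds at $x=0$.

*Suppose $d\ge2a$.* The operators $H_j$ and $Z$ induce the same nonzero map $U_1\to V/U_1$. The first is regular away from $0$ and $\infty$, and the second is regular at both points. So the map is regular everywhere, and $\delta_1\le0$.

*Suppose $d<2a$.* Put $e=(c_j+c_{j+1})/2\in\mathbb Z$. The operator $x^{-e}L_j$ induces a nonzero map $U_2\to V/U_2$ that is regular away from $0$ and $\infty$. Let $l,l'$ be the eigenvalues of $L_j$ on $v_t,v_{s_jt}$. On $V$ we have $H_jL_j-L_jH_j=(l-l')Z$. So our map is also induced by
$$-\frac{x^{-e}(l-l')}{q+q^{-1}}\,Z.$$
At $0$ and at $\infty$ this has pole order at most $d/2-a+(a-d/2)=0$. Hence $\delta_2\le0$. ∎

### 4.2. Averaging

Averaging two adjacent coordinates of a weakly decreasing vector keeps it weakly decreasing. If we repeatedly average across the largest gap among the first $m$ coordinates, those coordinates converge to their mean. Indeed, each step lowers $\sum\xi_i^2$ by half the square of that gap.

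Put $\omega_m=c_1+\dots+c_m$. We have $D(\omega_1)=0$, by (B3) if $b>0$ and trivially if $b=0$. Lemma 8, (D1) and continuity now give $D(\omega_m)=0$ for every $m$.

Choose positive reals $\kappa_1,\dots,\kappa_n$ that are linearly independent over $\mathbb Q$. The function $\varphi_0=\sum_m\kappa_m\omega_m$ is injective on exponent sequences and has decreasing coefficients. Each step of its filtration is a sum of intersections of steps for the $\omega_m$, and so is constant.

List the families $F_1,F_2,\dots$ so that $\omega_n$ weakly decreases. Let $\eta$ take the value $-i\kappa$ on $F_i$, with $\kappa>0$ small. Then $\varphi_0+\eta$ has the same steps as $\varphi_0$, so $D(\varphi_0+\eta)=0$.

Averaging all $n$ coefficients gives $D(\xi\omega_n+\eta)=0$, where $\xi>0$ does not depend on $\kappa$. For small $\kappa$, the steps of this filtration are the submodules
$$(\pi_{F_1}+\dots+\pi_{F_i})M_K. \tag{6}$$
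They are constant by (D1). By (2) and Lemma 6(c), they are spanned by basis elements. Each cell lies in one layer of this chain, which proves Theorem 4. ∎

*Remark.* Taking $b=0$ and letting $H_0$ act as $1$ recovers the irreducibility of the type $A$ cells from [Z2]. Theorem 4 also applies to the Kazhdan–Lusztig basis of $\mathcal H_n$ for all $a,b>0$.

## 5. Classes are indecomposable

In this section $r\in\mathbb Z$. As in Rouquier's approach to families [R], we work at the prime $2$.

Let $R$ be the completion of the local ring $\mathbb Z[x]_{(2)}$. It is a complete discrete valuation ring with residue field $\mathbb F_2(x)$. A *lattice* is an $R\mathcal H_n$-module that is free of finite rank over $R$. Lattices satisfy the Krull–Schmidt theorem, and indecomposable lattices have local endomorphism rings. By (2), every lattice is the direct sum of its family components.

### 5.1. Induction and restriction

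By (2), one-step induction and restriction split as $\bigoplus_zf_z$ and $\bigoplus_ze_z$, according to the residue of the box added or removed. On characters, $f_z$ changes an entry $z$ to $z+1$ in all possible ways, and $e_z$ does the reverse. The functor $f_z$ is left adjoint to $e_z$. Write $\upsilon$ for the unit of this adjunction.

Let $N$ be an $\mathcal H_n$-lattice in a family $F$, and put $h=F(z)-F(z+1)$.

* **(S1)** If $z'\ne z$, then $e_zf_{z'}N\cong f_{z'}e_zN$.
* **(S2)** If $h<0$, then $f_zN=0$. If $h=0$, then $e_zf_zN\cong f_ze_zN$.
* **(S3)** If $h>0$, then $e_zN=0$, and $(L_{n+1}^i\upsilon)_{0\le i<h}:N^{\oplus h}\to e_zf_zN$ is an isomorphism.

Statement (S1) is a family component of the Mackey formula $\operatorname{Res}\operatorname{Ind}N\cong\operatorname{Ind}\operatorname{Res}N\oplus N^{\oplus2}$. The vanishing statements are read off from symbols.

The isomorphisms in (S2) and (S3) are the $\mathfrak{sl}_2$-relations of Chuang and Rouquier [CR, Thm. 5.27 and §7.2], which hold over an algebraic closure of $\mathbb F_2(x)$. The maps in those relations are built from Hecke generators, the $L_i$, the residue idempotents, and the unit and counit of the adjunction. They are therefore defined over $R$, and they are isomorphisms by Nakayama's lemma.

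### 5.2. Purity

Let $P_F$ be the component of $R\otimes P_{2k}$ in a family $F$. A *word lattice* is a nonzero lattice $f_{z_p}\cdots f_{z_1}P_F$ with $p\ge0$.

Write $N\prec N'$ if $N$ is a direct summand of a sum of copies of $N'$. Call a lattice *pure* if the characters of its nonzero direct summands are all proportional. By Krull–Schmidt, $N$ is pure whenever $N\prec N'$ and $N'$ is pure. A nonzero lattice that is pure and multiplicity-free is indecomposable.

**Lemma 9.** If $N$ is a word lattice and $e_zN\ne0$, then $e_zN\prec N'$ for some word lattice $N'$.

*Proof.* Adjoining the positive arc $\{2k-1,2k\}$ gives an $\mathcal H_{2k-2}$-map $P_{2k-2}\to P_{2k}$. It induces an $\mathcal H_{2k-1}$-map
$$\operatorname{Ind}P_{2k-2}\to\operatorname{Res}P_{2k}.$$
This map is surjective by (3), since $W_{2k-1}$ is transitive on $Y_{2k}$. The ranks agree, so it is an isomorphism.

Both sides are the multiplicity-free sum of the $V^\Lambda$ with exactly one odd part. Take the constituents in a given family whose odd part has entry $z$. This gives
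$$e_zP_F\cong f_{z-1}P_{F'},$$
where $F'$ is $F$ with one entry $z+1$ replaced by $z-1$. This proves the case $p=0$. The general case follows by induction on $p$ from (S1)–(S3). ∎

**Lemma 10.** Every word lattice is pure.

*Proof.* Let $N$ be a word lattice for $\mathcal H_n$, in a family $F$. We use induction on $n$, the case $n=0$ being trivial. By Lemma 9 and the induction hypothesis, every $e_zN$ is pure.

*Case 1: $F(z)<F(z+1)$ for some $z$.* Then $e_z$ sends distinct irreducibles in $F$ to nonzero modules with no common constituent. So $e_z$ is injective on the span of their characters. Since $e_zN$ is pure, so is $N$.

*Case 2: $F$ is weakly decreasing and $N=f_zN'$ for a word lattice $N'$.* The value of $h$ for $N'$ is $F(z)-F(z+1)+2\geq 2$, so $h=2$.

Let $U$ be an indecomposable summand of $N'$. Right multiplication by $x^{-a(2z+2-r)}L_n$ is an involution of $f_zU$ that commutes with $\operatorname{End}U$. By adjunction and (S3),
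$$\operatorname{End}(f_zU)\cong\operatorname{End}(U)[\mathbb Z/2].$$
This ring is local, because $\operatorname{End}U$ is local with $2$ in its radical. So $f_zU$ is indecomposable. Since $N'$ is pure, so is $N$.

*Case 3: $F$ is weakly decreasing and $N=P_F$.* The singles of $F$ form an interval. Encode a bipartition in $F$ as a word in $\mathsf U,\mathsf L$, recording whether each single, in increasing order, is upper or lower. The words that occur are those with $\#\mathsf U-\#\mathsf L=r$.

The part belonging to a letter is the number of opposite letters before it, and all other parts are zero. So all parts are even exactly when the letters in positions $2i-1$ and $2i$ agree for every $i$. An unpaired last letter is then determined by $r$ modulo $4$. Hence the constituents of $N$ are connected by exchanges of adjacent pairs,
$$\mathsf{UULL}\leftrightarrow\mathsf{LLUU}.$$

Take two constituents related by an exchange, and let $z,z+1$ be the two middle entries. Then $e_z$ is nonzero on both. The lattice $e_zN$ is pure and multiplicity-free, so it is indecomposable. The two constituents therefore lie in the same indecomposable summand of $N$. It follows that $N$ is indecomposable. ∎

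For a class $X$ corresponding to $(F,F^\circ)$, put
$$G_X=\pi_F\operatorname{Ind}(P_{F^\circ}\boxtimes\operatorname{sgn}).$$
By (4) and Lemma 5, we have $R\otimes G_n=\bigoplus_XG_X$, and $G_X$ affords $\bigoplus_{\Lambda\in X}V^\Lambda$.

**Proposition 11.** Each $G_X$ is indecomposable.

*Proof.* Let $F^\circ$ have size $2k$, and put $J=R\mathcal H_n\otimes_{R\mathcal H_{2k}}P_{F^\circ}$. Let $\mathcal C$ be the $R$-algebra generated by the $H_j$ and $L_j$ with $j>2k$. It commutes with $\mathcal H_{2k}$, so it acts on $J$ from the right.

The Poincaré polynomial of $S_{n-2k}$ is a unit of $R$. So $\mathcal C$ contains the sign idempotent $\sigma$, and $J\sigma\cong\operatorname{Ind}(P_{F^\circ}\boxtimes\operatorname{sgn})$. It also contains the idempotent $\pi[\mathbf z]$ of each residue sequence $\mathbf z=(z_{2k+1},\dots,z_n)$, and
$$J\pi[\mathbf z]=f_{z_n}\cdots f_{z_{2k+1}}P_{F^\circ}.$$

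The usual intertwiner $\Phi_j=(L_{j+1}-L_j)H_j-(q-q^{-1})L_{j+1}$ satisfies $\Phi_j\pi[s_j\mathbf z]=\pi[\mathbf z]\Phi_j$. Therefore
$$\Phi_j\,\pi[s_j\mathbf z]\,\sigma=(q^{-1}L_j-qL_{j+1})\,\pi[\mathbf z]\,\sigma.$$
Suppose $z_j<z_{j+1}$. Then $q^{-2}L_j^2-q^2L_{j+1}^2$ acts on $\pi[\mathbf z]$ as a difference of distinct powers of $x$, which is a unit of $R$. So $\pi[\mathbf z]\sigma\in\mathcal C\,\pi[s_j\mathbf z]\sigma$.

Sorting each sequence in this way, we obtain
$$\sigma=\sum_{\mathbf z\text{ weakly decreasing}}g_{\mathbf z}\,\pi[\mathbf z]\,\sigma,\qquad g_{\mathbf z}\in\mathcal C.$$
Thus the identity of $J\sigma$ factors through $\bigoplus J\pi[\mathbf z]$, the sum being over weakly decreasing $\mathbf z$.

The families $F$ and $F^\circ$ determine the multiset of residues, so only one of these terms lies in $F$. Hence $G_X$ is a summand of a single word lattice. It is pure by Lemma 10 and it is multiplicity-free, so it is indecomposable. ∎

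## 6. The cells

### Proof of Theorem 2

*The constituents of a cell lie in one class.* By Theorem 4, they lie in one family $F$.

By (6), $P_{2k}$ has a chain of based submodules $U$ in which each layer lies in one family $F^\circ$. Each $\operatorname{Ind}(U\boxtimes\operatorname{sgn})$ is a based submodule of $G_{n,k}$, as in the induction of $W$-graphs [HY]. Indeed, it has the basis $H_w\otimes C_y$ with $C_y\in U$. The bar operator is unitriangular on this basis with respect to $\ell(w)$, so (∗) applies.

By (4), the family of $\Lambda^\circ$ is therefore the same for all constituents $V^\Lambda$ of a cell. By Lemma 5, they lie in one class.

*The constituents of a cell form a union of classes.* If $r\notin\mathbb Z$, the entries of the two rows lie in different cosets of $\mathbb Z$. Classes are then singletons, and there is nothing to prove.

Let $r\in\mathbb Z$. The Gram determinant of a based submodule lies in $1+x^{-1}\mathbb Z[x^{-1}]$, so it is a unit of $R$. Over $R$, a based submodule therefore has an invariant orthogonal complement in any larger one. Hence $R\otimes G_n$ is isomorphic to the direct sum of its cell modules. By Proposition 11 and Krull–Schmidt, each cell module is a direct sum of lattices $G_X$.

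Since $G_n$ is a Gelfand model, these two statements give the bijection and the cell representations.

*The vertices.* Let $U\subset G_n$ be a based submodule. As $G_n$ is multiplicity-free, $U_K$ is the image of a central idempotent. This idempotent is a sum of projectors $\pi_t$, so it is self-adjoint. By Lemma 6(b), its value at $\infty$ is the coordinate projection onto $U$.

Subtracting two such idempotents shows that $\pi_X(\infty)$ is the coordinate projection onto the cell indexed by $X$. The transition matrix between the canonical and standard bases tends to the identity, so the same holds in the standard basis.

*The module $G_n'$.* It is built by induction from the twist of $P_{2k}$ and the character $H_i\mapsto q$, so the first step applies to it. By §3.2, its indecomposable summands over $R$ are the twists of the $G_X$, so the remaining steps apply as well. ∎

### Proof of Corollary 3

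Part (a) holds because classes are singletons when $r\notin\mathbb Z$.

Now let $r\in\mathbb Z$, and let $z_1<z_2<\cdots$ be the singles of a family. For a bipartition in the family, let $p_j$ be the number of upper singles among the first $j$.

A part equals the number of integers below its entry that are missing from its row. Consider an entry that has below it $j$ singles and $g$ integers missing from both rows. Its part is $g+j-p_j$ in the upper row and $g+p_j$ in the lower row. So the marks are as follows.

* If $j$ is even, the mark is $g+p_j \bmod 2$ in either row.
* If $j$ is odd, a repeated entry carries one mark of each parity, and the single $z_{j+1}$ has mark $g+p_{j+1}\bmod 2$.

Thus the class records exactly the parities of $p_2,p_4,\dots$. Equivalently, it records the set of pairs $\{z_{2i-1},z_{2i}\}$ that lie within one row.

The only constraint on a symbol in the family is that the number of upper singles exceeds the number of lower singles by $r$. For $r=1$ with $2d+1$ singles, every subset of the $d$ pairs occurs. For $r=0$ with $2d$ singles, exactly the subsets of even size occur. This gives the counts in (b) and (c).

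The rest of (c) follows from (∗∗), Theorem 2, Theorem 4 and (5), since each $\{(\nu,\nu)\}$ is a family when $r=0$. ∎
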